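\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\CFK}{\mathit{CFK}}
\newcommand{\CFL}{\mathit{CFL}}
\newcommand{\Fc}{\mathcal F}

\begin{document}

\title{Genus in Homology Cobordisms from Link Lattice Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In ``An iterable surgery formula on involutive knot lattice homotopy'', Niemi-Colvin bounded the genus of two knots in self homology cobordisms. One bound is conditional on the lattice involution computing the Heegaard Floer involution. We prove an unconditional bound for every knot given by an unweighted leaf on a negative definite unimodular tree. It contains both of these bounds and holds in rational homology cobordisms. It implies that the regular fiber of any Brieskorn sphere \(\Sigma(p,q,r)\) keeps more than half of its Seifert genus. We construct surfaces attaining the bound throughout the Casson--Harer families, which determines the genus there and shows that the constant one half is optimal. Finally, we show that the two involutions do not agree in general, even up to local equivalence.
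\end{abstract}

\tableofcontents

\section{Introduction}

Lattice homology turns Floer theoretic questions about plumbed three-manifolds into questions about quadratic functions on a lattice. One such question is how far the genus of a knot \(K\) in an integral homology sphere \(Y\) can drop in a homology cobordism. Write \(g(K)\) for the Seifert genus. Write \(g_H(K)\) for the least genus of a smooth oriented surface bounded by \(K\) in an integral homology cobordism from \(Y\) to itself, with \(K\) in the outgoing end. Define \(g_{\Q}(K)\) in the same way, allowing all rational homology cobordisms from any rational homology sphere to \(Y\). Then \(g_{\Q}\le g_H\le g\).

Niemi-Colvin \cite[Theorems 1.1 and 1.2]{NC} studied two examples using a surgery formula for involutive knot lattice spaces. The regular fiber of \(\Sigma(2,3,7)\) has \(g_H=g=22\). A certain genus 6 knot, on a graph that is not almost rational, has \(g_H\ge1\), and has \(g_H\ge3\) provided the lattice involution agrees with the Heegaard Floer involution. Dai and Manolescu \cite{DM} proved this agreement for almost rational graphs.

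We give a bound that needs no such comparison. Let \(G\) be a negative definite unimodular plumbing tree, with plumbing \(X_G\) and boundary \(Y_G\). For a vertex \(v\), let \(K_v\subset Y_G\) be the boundary of a fiber disk over \(v\). Let \(\Sigma\in H_2(X_G)\) satisfy \(\Sigma\cdot v=-1\) and \(\Sigma\cdot u=0\) for all other vertices \(u\). For a characteristic class \(k\) put
\[A(k)=\tfrac12\left(k(\Sigma)-\Sigma^2\right).\]
Form a finite graph on the characteristic classes of maximal square, joining two when they differ by \(2\PD[u]\) for a vertex \(u\). We call its components \emph{top components}, and set \(a(C)=\min_{k\in C}A(k)\).

\begin{theorem}\label{thm:bound}
For every negative definite unimodular tree \(G\) and every vertex \(v\),
\[g_{\Q}(K_v)\ \ge\ \min_C\ \max\{a(C),a(-C)\},\]
where \(C\) runs over the top components.
\end{theorem}

\begin{corollary}\label{cor:source}
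\begin{enumerate}
\item The knot of \cite[Theorem 1.2]{NC} has \(g_H\ge g_{\Q}\ge3\).
\item If \(Y_G\) is \(\Sigma(2,3,7)\) or \(\Sigma(2,3,11)\), then \(g_{\Q}(K_v)=g_H(K_v)=g(K_v)\) for every vertex \(v\) of \(G\).
\end{enumerate}
\end{corollary}

For regular fibers we obtain the optimal comparison with the Seifert genus over all \(\Sigma(p,q,r)\), and exact values on the families of Casson and Harer \cite{CH}.

\begin{theorem}\label{thm:half}
Let \(K\) be the regular fiber of \(\Sigma(p,q,r)\), where \(2\le p<q<r\) are pairwise coprime. Then
\[g_H(K)\ \ge\ g_{\Q}(K)\ \ge\ \frac{pqr-pq+1}{2}\ >\ \frac{g(K)}2 .\]
The infimum of \(g_H(K)/g(K)\) over all such triples is \(1/2\).
\end{theorem}

\begin{theorem}\label{thm:CH}
Let \(p\ge2\) and \(t\ge1\), and let \(2\le a<b\) be given by one of the following:
\begin{enumerate}
\item[(i)] \((a,b)=(pt-1,pt+1)\), with \(p\) even and \(t\) odd;
\item[(ii)] \((a,b)=(pt+1,pt+2)\), with \(p\) odd;
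\item[(iii)] \((a,b)=(pt-2,pt-1)\), with \(p\) odd.
\end{enumerate}
The regular fiber \(K\) of \(\Sigma(p,a,b)\) has
\[g_{\Q}(K)=g_H(K)=\begin{cases}\frac12(pab-a-2p+1)& p\text{ even},\\[2pt] \frac12(pab-2a-p+1)&p\text{ odd},\end{cases}\]
and this is strictly less than \(g(K)\). The singular fiber of order \(a\) has \(g_{\Q}=g_H=\lfloor p/2\rfloor\). Both minima are attained in a contractible four-manifold.
\end{theorem}

For instance, the regular fiber of \(\Sigma(2,5,7)\) has \((g,g_H)=(41,31)\), and that of \(\Sigma(3,4,5)\) has \((g,g_H)=(37,25)\). So the equality \(g_H=g\) for \(\Sigma(2,3,7)\) does not extend to all Brieskorn spheres. The comparison of involutions does not extend to all graphs either.

\begin{theorem}\label{thm:invol}
The manifold \(Y=S^3_{-1}(T_{2,3}\#T_{2,3}\#T_{2,3})\) bounds a negative definite plumbing tree whose lattice complex, with the lattice involution, is not locally equivalent to \((\CF^-(Y),\iota)\).
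\end{theorem}

The idea of playing a Floer class against its conjugate comes from \cite[Section 8.3]{NC}. The adjunction argument is the minus version of that of Hedden and Raoux \cite{HR}, and rests on Zemke's link cobordism maps. Related tau invariants were applied to genus problems in rational homology balls by Alfieri and Cavallo \cite{AC}. Our new step is to replace the involution by a reversed parallel copy of the knot. The resulting link is plumbed, so the theorem of Borodzik, Liu and Zemke \cite{BLZ}, which has no involutive content, computes both filtrations together.

That the manifolds in Theorem \ref{thm:CH} bound contractible manifolds is due to Casson and Harer; see also \cite{Savk}. We reprove it in a form where the surfaces can be seen, suggested by the Seifert fibered fillings of chain link exteriors in \cite{MPR}. We do not determine \(g_H\) for every Brieskorn sphere, and for the knot in Corollary \ref{cor:source}(1) we only know \(3\le g_H\le6\).

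Section \ref{sec:back} recalls the link lattice complex, and Section \ref{sec:bound} proves Theorem \ref{thm:bound}. Section \ref{sec:fibers} evaluates the bound on Brieskorn spheres, and Section \ref{sec:surfaces} constructs the matching surfaces. Section \ref{sec:compare} compares the two involutions.

\section{Topological background}\label{sec:back}

Floer and lattice homology have coefficients in \(\mathbb F_2\), and the generator of \(\HF^-(S^3)\) has degree 0.

\subsection{Height functions}

The characteristic classes of \(X_G\) are the vertices of a cube decomposition of \(H^2(X_G;\mathbb R)\), with edges from \(k\) to \(k+2\PD[u]\). Put \(h(k)=(k^2+|G|)/4\), which is an even integer. We extend any height function from vertices to cubes by taking minima. The \emph{persistence complex} of a height function \(h'\) has homology in degree \(r\) equal to
\begin{equation}\label{eq:pers}
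\bigoplus_{q\equiv r\ (2)}H_q(\{h'\ge r-q\}),
\end{equation}
and \(U\) acts by inclusion. Our superlevel sets are finite and exhaust a contractible space, so the summands with \(q>0\) are \(U\)-torsion. The top components are the components of \(\{h\ge\max h\}\).

For \(k'=k-2\PD[\Sigma]\), direct computation gives
\begin{equation}\label{eq:shift}
h(k')=h(k)-2A(k),\qquad A(k')=A(k)-\Sigma^2,\qquad A(-k')=-A(k).
\end{equation}
The knot lattice space of \cite{NC} has heights \((h_U,h_V)=(h,h-2A)\). Its Alexander grading \(s\) part has height \(h-2(A-s)^+\), where \(x^+=\max\{x,0\}\).

Let \(k_{con}\) be the canonical class, so that \(k_{con}(u)=-u^2-2\). Write \(\Sigma=\sum m_uu\), and let \(\delta_u\) be the valence of \(u\), counting the knot as an edge at \(v\). The knot \(K_v\) is fibered, and its fiber has Euler characteristic \(\sum m_u(2-\delta_u)\) \cite{EN}. Since \(\Sigma\cdot\sum u=-1\) and \(\Sigma^2=-m_v\), this says
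\begin{equation}\label{eq:genus}
g(K_v)=A(k_{con}).
\end{equation}

\subsection{The link lattice complex of two parallel copies}

By \cite[Theorem 1.1]{BLZ}, the link Floer complex of a link given by a plumbing tree in a rational homology sphere is equivalent to its link lattice complex, as an absolutely graded \(A_\infty\)-module over \(\mathbb F_2[[U_1,V_1,\dots,U_\ell,V_\ell]]\). We only use the resulting isomorphism of homology modules on homogeneous elements, where the completion plays no role.

\begin{proposition}\label{prop:link}
Let \(L=K_1\cup K_2\) bound two fiber disks over \(v\), oriented oppositely. Up to constant shifts of the gradings, the part of \(H_*(\CFL(Y_G,L))\) in Alexander grading \((s_1,s_2)\) is the persistence homology of
\[h(k)-2(A(k)-s_1)^+-2(A(-k)-s_2)^+,\]
and \(V_i\) acts by the inclusion that raises \(s_i\) by one.
\end{proposition}

\begin{proof}
First orient the disks in the same way. The generators in \cite[Section 4]{BLZ} are the cubes for the enlarged graph that contain both unweighted directions. Each is a cube for \(G\) times a square. The two unweighted vertices are not adjacent, so minimizing over the corners of the square gives the height
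\[h(k)-2(A(k)-s_1)^+-2(A(k)-s_2)^+.\]
The variables \(V_i\) and \(U_i\) raise and lower \(s_i\), and are the identity on cubes for \(G\).

Reversing \(K_2\) exchanges its two basepoints. This exchanges \(U_2\) with \(V_2\) and, up to constants, negates \(s_2\) and subtracts \(2s_2\) from the Maslov grading. By \eqref{eq:shift}, the height above minus \(2s_2\) equals
\[h(k')-2(A(k')+\Sigma^2-s_1)^+-2(A(-k')+s_2)^+.\]
Reindexing gives the claim.
\end{proof}

\section{The Genus Bound}\label{sec:bound}

\subsection{Filtrations and cobordisms}

Let \(K\subset Y\) be an oriented knot with basepoints \(w,z\). Setting \(V=1\) maps \(H_*(\CFK(Y,K))\) to \(\HF^-(Y,w)\). Let \(\Fc_s(K)\) be the image of the Alexander grading \(s\) part. The next lemma is standard.

\begin{lemma}\label{lem:adj}
Suppose \(K\) bounds a genus \(n\) surface in a rational homology cobordism \(W\colon Y'\to Y\). For every Spin\(^c\) structure \(\mathfrak s\) on \(W\), the image of \(F_{W,\mathfrak s}\) on \(\HF^-\) lies in \(\Fc_n(K)\).
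\end{lemma}

\begin{proof}
Puncture the surface and tube it to an unknot in \(Y'\). Decorate it so that the \(w\)-region is a strip joining the ends. The capped surface is rationally null-homologous, so the link cobordism map raises the Alexander grading by \(n\) \cite[Theorem 1.4]{ZemGr}. Setting \(V=1\) turns this map into \(F_{W,\mathfrak s}\) for the path along the strip \cite[Theorem C]{ZemLink}. On \(\HF^-\) the choice of path is irrelevant \cite[Corollary F]{ZemGraph}. Finally, \(\Fc_0\) of the unknot is all of \(\HF^-(Y')\).
\end{proof}

\subsection{Two filtrations at once}

Let \(L=K_1\cup K_2\subset Y\) have basepoints \(w_i,z_i\), and write \(\mathcal C=\CFL(Y,L)\). Put
\[M_1=H_*(\mathcal C|_{V_2=1}),\qquad M_2=H_*(\mathcal C|_{V_1=1}),\qquad M=H_*(\mathcal C|_{V_1=V_2=1}).\]
The module \(M_i\) keeps the \(i\)th Alexander grading and maps to \(M\).

\begin{lemma}\label{lem:two}
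For \(i=1,2\) there are homogeneous isomorphisms
\[H_*(\CFK(Y,K_i))\cong M_i,\qquad \theta_i\colon \HF^-(Y,w_i)\to M\]
which commute with setting \(V_i=1\). The map \(\theta_2^{-1}\theta_1\) is the cobordism map of \(Y\times I\) with a path from \(w_1\) to \(w_2\).
\end{lemma}

\begin{proof}
Setting \(V_2=1\) forgets \(z_2\) and leaves a diagram for \(K_1\) with a free basepoint \(w_2\). After Heegaard moves this is a free stabilization of a diagram for \(K_1\). Its complex is then the cone of \(U_2+U_1V_1\) on \(\CFK(Y,K_1)[U_2]\); see \cite[Section 6]{OSlinks} and \cite[Section 5]{ZemGraph}. So the free stabilization map \(S^+_{w_2}\) is a quasi-isomorphism, both before and after setting \(V_1=1\). This gives \(\theta_1\), and \(S^+_{w_1}\) gives \(\theta_2\).

Suppose \(\theta_1x_1=\theta_2x_2\). Set \(U_1=U_2\), and apply the graph cobordism map of a tripod in \(Y\times I\) joining \(w_1\) and \(w_2\) at the bottom to \(w_2\) at the top. Each \(S^+_{w_i}\) is the graph cobordism map that creates \(w_i\) at the end of a dangling edge. By the composition law \cite[Theorem C]{ZemGraph}, the left side is the map of a path from \(w_1\) to \(w_2\) applied to \(x_1\), and the right side is the map of the vertical path applied to \(x_2\), each path having one dangling edge attached. Deleting that edge preserves the ribbon equivalence class, and hence the map \cite[Corollary D]{ZemLink}. The vertical path induces the identity.
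\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Suppose \(K_v\) bounds a genus \(n\) surface in a rational homology cobordism \(W\colon Y'\to Y=Y_G\). Let \(L\) be as in Proposition \ref{prop:link}. Each \(K_i\) is isotopic to \(K_v\) as an unoriented knot, so each separately bounds a genus \(n\) surface in \(W\).

Choose a Spin\(^c\) structure \(\mathfrak s\) on \(W\). The map \(F_{W,\mathfrak s}\) preserves degree and is an isomorphism after inverting \(U\), and \(d(Y',\mathfrak s|_{Y'})=d(Y)\) \cite{OSabs}. So there is a class \(y\) whose image \(x_1\in\HF^-(Y,w_1)\) is nontorsion of degree \(d(Y)\). By Lemma \ref{lem:two} and the composition law, \(\theta_2^{-1}\theta_1x_1\) is the image of \(y\) in \(\HF^-(Y,w_2)\). Two applications of Lemma \ref{lem:adj} give
\[x:=\theta_1x_1\ \in\ \theta_1\Fc_n(K_1)\cap\theta_2\Fc_n(K_2).\]

Setting \(V_i=1\) amounts to taking the direct limit under \(V_i\). Proposition \ref{prop:link} therefore identifies the diagram \(M_1\to M\leftarrow M_2\) with the inclusion maps between the persistence homologies of
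\[h(k)-2(A(k)-s_1)^+,\qquad h(k),\qquad h(k)-2(A(-k)-s_2)^+.\]
Here \(s_i\) is exactly the Alexander grading of \(K_i\). Indeed, both outer modules are the knot lattice homology of \(K_v\), the second via \(k\mapsto-k\). By \cite{BLZ} this is isomorphic to \(H_*(\CFK(Y,K_i))\) with its absolute gradings, for either orientation of the knot. A nonzero finitely generated bigraded module is not isomorphic to a nontrivial shift of itself, so the shift constants vanish.

The class \(x\) has the largest degree of any nontorsion class, so its lattice degree is \(\max h\). Its \(q=0\) part \(x_0\) in \eqref{eq:pers} is nonzero, because the other parts are torsion. Thus \(x_0\) is a nonempty sum of top components. Both maps to \(M\) preserve \(q\). For \(q=0\) and \(s_1=s_2=n\), their images in this degree are spanned by the \(C\) with \(a(C)\le n\) and by the \(C\) with \(a(-C)\le n\), respectively. Any \(C\) occurring in \(x_0\) satisfies both inequalities.
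\end{proof}

\subsection{The iterated example}

\begin{proof}[Proof of Corollary \ref{cor:source}(1)]
The graph in \cite[Section 9]{NC} has a chain with weights \(-8,-1,-9\), whose middle vertex is \(v\). Each end of the chain is joined to the middle of its own chain \(-2,-1,-3\). The intersection form has an orthogonal basis \(e_0,e_1,e_2,e_3,e_1',e_2',e_3',f_1,f_2\) of classes of square \(-1\), in which the vertices are \(v=e_0\) and
\begin{gather*}
e_1,\quad e_2-e_1,\quad e_3-e_2-e_1,\quad u=f_1-e_0-e_1-e_2-2e_3,\\
e_1',\quad e_2'-e_1',\quad e_3'-e_2'-e_1',\quad u'=f_2-f_1-e_0-e_1'-e_2'-2e_3'.
\end{gather*}
Then \(\Sigma=e_0+f_1+2f_2\), and
\[A(k)=\tfrac12\left(6+k(e_0)+k(f_1)+2k(f_2)\right).\]
The classes of maximal square take the values \(\pm1\) on the basis. Adding \(2\PD[u']\) changes \(k(e_3')\) by 4, so no edge of a top component runs in the direction \(u'\). Hence \(k(f_2)\) is constant on each top component \(C\). It equals 1 on one of \(C\) and \(-C\), and on that component \(A\ge3\).
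\end{proof}

\section{Fibers of Brieskorn Spheres}\label{sec:fibers}

Let \(K\) be the regular fiber of \(\Sigma(p_1,\dots,p_m)\), where \(m\ge3\) and \(2\le p_1<\dots<p_m\) are pairwise coprime. So \(G\) is star shaped and \(v\) is its center. Following \cite{NC}, put
\[\alpha=\prod p_i,\qquad \gamma=\alpha\Big(m-2-\sum\frac1{p_i}\Big).\]
Then \(\Sigma^2=-\alpha\), \(\gamma\ge-1\), and \(g:=g(K)=(1+\gamma+\alpha)/2\).

Write \(k=k_{con}+2\PD[l]\), and let \(n(k)\) be the coefficient of \(v\) in \(l\). From \eqref{eq:genus} and \(A(k)+A(-k)=\alpha\) we get
\begin{equation}\label{eq:line}
A(k)=g-n(k),\qquad n(-k)=\gamma+1-n(k).
\end{equation}
Define \(\tau(n)\) by \(\max\{h(k):n(k)=n\}=h(k_{con})-2\tau(n)\). N\'emethi \cite[Sections 9 and 11]{Nem} showed that for \(n\ge0\),
\[\Delta(n):=\tau(n+1)-\tau(n)=1+e_0n-\sum_i\left\lceil\frac{nq_i}{p_i}\right\rceil,\]
where \(e_0-\sum q_i/p_i=1/\alpha\) and \(0<q_i<p_i\). Translating \(l\) by \(\Sigma\) gives \(\Delta(n+\alpha)=\Delta(n)+1\), so the formula holds for all \(n\in\Z\).

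Let \(S\) be the monoid generated by the numbers \(\alpha/p_i\). The function \(\Delta-1\) is superadditive, and it vanishes at 0 and at each \(\alpha/p_i\). Also \(\tau(n)=\tau(\gamma+1-n)\) by \eqref{eq:line}. Therefore
\begin{equation}\label{eq:semi}
\Delta(n)\ge1\quad\text{and}\quad\Delta(\gamma-n)\le-1\qquad\text{for }n\in S.
\end{equation}

\begin{proposition}\label{prop:fiber}
\begin{enumerate}
\item If \(n\in S\) and \(n\ge\gamma/2\), then \(g_{\Q}(K)\ge g-n\).
\item \(g_{\Q}(K)\ge\frac12(\alpha-\alpha/p_m+1)\).
\end{enumerate}
\end{proposition}

\begin{proof}
Let \(C\) attain the minimum in Theorem \ref{thm:bound}. The values of \(n(k)\) on \(C\) form an interval \([i,j]\) on which \(\tau\) is minimal. So \(\Delta=0\) on \([i,j-1]\), and \eqref{eq:line} gives
\begin{equation}\label{eq:ij}
g_{\Q}(K)\ge g-j,\qquad g_{\Q}(K)\ge g-(\gamma+1-i).
\end{equation}
If (1) failed, then \(j>n\) and \(i\le\gamma-n\le n\). This gives \(\Delta(n)=0\), contrary to \eqref{eq:semi}.

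For (2), put \(P=\alpha/p_m\). Any \(P\) consecutive integers include a multiple of \(P\). If that multiple is nonnegative, it lies in \(S\). Otherwise all \(P\) integers are at most \(-1\le\gamma\), and the one congruent to \(\gamma\) modulo \(P\) lies in \(\gamma-S\). So \eqref{eq:semi} forces \(j-i\le P-1\). Averaging the inequalities \eqref{eq:ij} gives \(g_{\Q}(K)\ge\frac12(\alpha-(j-i))\).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:source}(2)]
For \(\Sigma(2,3,7)\) and \(\Sigma(2,3,11)\), the values of \(\tau\) on \([0,\gamma+1]\) are \(0,1,0\) and \(0,1,1,1,1,1,0\). By \cite{Nem} there are exactly two top components, and one of them, \(C\), contains \(k_{con}\). Any other \(G\) with the same boundary is a blow-up of the star shaped graph. These two facts persist, because the graded root and \(h(k_{con})\) are invariant under blowing up.

Every element of \(C\) is \(k_{con}+2\PD[l]\) with all coefficients of \(l\) nonpositive. Indeed, if such an \(l\) has coefficient 0 at \(u\), then adding \(u\) changes \(h\) by \(-2+2l\cdot u<0\). Hence \(a(C)=A(k_{con})=g(K_v)\). The class \(-k_{con}\) has coefficient \(\gamma+1>0\) at the original central vertex, so \(-C\) is the other top component. Theorem \ref{thm:bound} gives \(g_{\Q}(K_v)\ge g(K_v)\).
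\end{proof}

\section{Surfaces Realizing the Bound}\label{sec:surfaces}

\subsection{Two curves in a thickened torus}

Let \(T=\mathbb R^2/\Z^2\), with standard classes \(x,y\) satisfying \(x\cdot y=1\). Put \(f=x+y\) and \(\sigma=x-y\), so \(\sigma\cdot f=2\). Let \(\varphi\subset T\times\{0\}\subset T\times[-1,1]\) be a straight closed curve of class \(f\). The exterior \(E\) of \(\varphi\) is a circle bundle over a pair of pants, with fiber \(f\).

Let \(R\) be the vertical annulus over a straight closed curve of class \(\sigma\). It meets \(\varphi\) in two points. Let \(\eta\subset R\) be the graph of a function, passing above one of these points and below the other. Let \(N\) be the exterior of \(\varphi\cup\eta\). Its boundary tori are \(T_\pm=T\times\{\pm1\}\), a torus \(T_0\) around \(\varphi\), and a torus \(T_\eta\) around \(\eta\).

For \(z\in H_1(T)\) write \(z_\pm\) for its copy on \(T_\pm\). Let \(\rho,\lambda\) be the meridian and vertical pushoff of \(\varphi\), and let \(\mu,\ell\) be those of \(\eta\). The group \(H_1(N)\) is free on \(x_-,y_-,\rho,\mu\). With the meridians suitably oriented, vertical annuli give
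\begin{equation}\label{eq:hom}
z_+=z_-+(z\cdot f)\rho+(z\cdot\sigma)\mu,\qquad \lambda=f_--\mu,\qquad \ell=\sigma_-+\rho.
\end{equation}
In particular, the first homology of each boundary torus injects into \(H_1(N)\).

\begin{lemma}\label{lem:pants}
There are properly embedded oriented pairs of pants in \(N\) with
\begin{align*}
\partial P_1&=\ell-\sigma_--\rho,& \partial P_3&=(\ell-\mu)-x_++y_-,\\
\partial P_2&=\lambda-f_-+\mu,& \partial P_4&=(\ell+\mu)-x_-+y_+.
\end{align*}
\end{lemma}

\begin{proof}
Take \(P_1\) to be the vertical annulus beneath \(\eta\), punctured once by \(\varphi\). Take \(P_2\) to be the vertical annulus beneath \(\varphi\), punctured once by \(\eta\).

For \(P_3\), choose straight curves \(x,y\) that cross away from \(\varphi\). Join \(x\times[\frac12,1]\) to \(y\times[-1,-\frac12]\) by a vertical band with a quarter twist at the crossing. Choose the twist so that the new boundary curve projects to the oriented resolution of \(x\cup-y\). This projection is a simple curve of class \(\sigma\) meeting \(\varphi\) twice, and the boundary curve passes once above and once below \(\varphi\). An isotopy of \(T\) preserving \(\varphi\) straightens the projection. Translation along \(\varphi\) by \(f/2\) exchanges the two crossings if necessary. So the boundary curve is isotopic to \(\eta\) in \(E\). The pair of pants meets \(T_\eta\) in a curve homologous to \(x_+-y_-\), which is \(\ell-\mu\) by \eqref{eq:hom}. Placing \(y\) above and \(x\) below gives \(P_4\).
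\end{proof}

\begin{lemma}\label{lem:refiber}
Filling \(T_\eta\) along \(\ell\) turns \(N\) into a circle bundle over a pair of pants, whose fibers on \(T_-,T_0,T_+\) have slopes \(\sigma_-,\rho,\sigma_+\).
\end{lemma}

\begin{proof}
Isotope the link vertically so that \(\eta\) is level and \(\varphi\) has monotone height on each of the two arcs of \(\varphi-R\). The slope \(\ell\) is the framing given by \(R\), so the surgery turns \(R\) into two disks, each meeting \(\varphi\) once.

Cut along these disks. Writing \(Q\) for the annulus obtained by cutting \(T\) along \(\sigma\), we get \(Q\times[-1,1]\) with three-dimensional 2-handles attached along both circles of \(\partial Q\times\{0\}\). This is \(S^2\times I\), and \(\varphi\) becomes a two-strand braid in it. The exterior of the braid is a solid torus with longitude \(\rho\). The filled manifold is recovered by regluing along the two punctured disks, which are annuli joining \(\rho\) to \(\sigma_\pm\). So the fibration of the solid torus by circles parallel to \(\rho\) descends to it. The base has Euler characteristic \(-1\) and three boundary circles.
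\end{proof}

\subsection{The contractible manifolds}

Fill \(T_-,T_0,T_+\) by solid tori with meridians
\[m_-=\tfrac12(a_-\sigma_-+t_-f_-),\qquad m_0=a_0\rho-t_0\lambda,\qquad m_+=\tfrac12(a_+\sigma_+-t_+f_+),\]
where the parameters for the three cases of Theorem \ref{thm:CH} are
\[
\begin{array}{c|c|c|c}
&(a_-,t_-)&(a_0,t_0)&(a_+,t_+)\\ \hline
\text{(i)}&(pt-1,\,t)&(p,\,1)&(pt+1,\,t)\\
\text{(ii)}&(p,\,1)&(pt+1,\,t)&(pt+2,\,t)\\
\text{(iii)}&(p,\,1)&(pt-1,\,t)&(pt-2,\,t)
\end{array}
\]
These classes are integral since \(a_\pm\equiv t_\pm\pmod2\). In every row,
\begin{equation}\label{eq:arith}
\frac{t_-}{a_-}+\frac{t_+}{a_+}-\frac{2t_0}{a_0}=\frac{2}{a_-a_0a_+},\qquad
\frac{a_-}{t_-}+\frac{a_+}{t_+}=\frac{2a_0}{t_0}.
\end{equation}
Put \(\mu=0\) in \eqref{eq:hom} to compute in \(H_1(E)\). The first identity says that \(m_-,m_0,m_+\) have determinant \(\pm1\) in the basis \(x_-,y_-,\rho\). So they are primitive, and the filling \(Y\) of \(E\) is a homology sphere. They meet the fiber of \(E\) in \(a_-,a_0,a_+\) points. Hence \(Y\) is \(\Sigma(p,a,b)\) up to orientation, which does not affect any of our genera.

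Now do surgery on \(\eta\subset Y\) with slope \(\ell\). The three meridians meet the fiber of Lemma \ref{lem:refiber} in \(t_-,t_0,t_+\) points, and one of these numbers is 1. So the result is a union of two solid tori. Define \(H_1(N)\to\Q\) by
\[\rho\mapsto1,\qquad\sigma_-\mapsto-1,\qquad f_-\mapsto\frac{a_-}{t_-},\qquad\mu\mapsto\frac{a_-}{t_-}-\frac{a_0}{t_0}.\]
By \eqref{eq:hom} and the second identity in \eqref{eq:arith}, this kills \(\ell,m_-,m_0,m_+\). So the surgery has infinite first homology and is \(S^1\times S^2\).

Let \(B\) be the union of \(Y\times I\), the 2-handle along \(\eta\), and \(S^1\times B^3\). Turned over, it has one handle of each index \(0,1,2\). Its boundary is a homology sphere, so it is contractible. The interior connected sum of \(B\) and \(-B\) is a homology cobordism from \(Y\) to itself, so surfaces in \(B\) give upper bounds for \(g_H\).

\subsection{The surfaces}

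\begin{proposition}\label{prop:surface}
The singular fiber of order \(a\) bounds a smooth surface of genus at most \(\lfloor p/2\rfloor\) in \(B\).
\end{proposition}

\begin{proof}
In cases (i) and (ii), consider \(p[P_1]+[P_2]\in H_2(N,\partial N)\). Its boundary is
\[-(p\sigma_-+f_-)\ \text{ on }T_-,\qquad \lambda-p\rho\ \text{ on }T_0,\qquad p\ell+\mu\ \text{ on }T_\eta.\]
In case (i), the class on \(T_0\) is \(-m_0\), and the class on \(T_-\) meets \(m_-\) once. In case (ii), the class on \(T_-\) is \(-2m_-\), and the class on \(T_0\) meets \(m_0\) once.

In case (iii), write \(p=2q+1\) and consider \(q[P_3]+(q+1)[P_4]\). Its boundary is
\[-m_-\ \text{ on }T_-,\qquad -\tfrac12(p\sigma_+-f_+)\ \text{ on }T_+,\qquad p\ell+\mu\ \text{ on }T_\eta,\]
and the class on \(T_+\) meets \(m_+\) once. So in each case the boundary consists of a longitude of the fiber of order \(a\), meridians of the fiber of order \(p\), and \(p\ell+\mu\).

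The Thurston norm is subadditive \cite{Thurston}. So the class is represented by an embedded oriented surface \(F\) with \(\chi_-(F)\) at most \(p+1\), \(p+1\), \(p\) in the three cases. Cap inessential boundary circles, join adjacent oppositely oriented ones by annuli, and discard closed components. This does not increase \(\chi_-\), and it leaves \(3\), \(4\), \(3\) boundary circles respectively.

Each boundary circle is nonzero in \(H_1(N)\), so each component of \(F\) has at least two. Thus \(F\) is connected, unless in case (ii) it has two components with two circles each. In that event one component would show that \(2m_-=0\) or \(m_-=\lambda-p\rho\) in \(H_1(N)\), and both are false. So \(F\) is connected, and its genus is at most \(p/2\), \((p-1)/2\), \((p-1)/2\) respectively.

Cap the meridians with disks, and extend the longitude to the core of its solid torus. Push the resulting surface into \(Y\times I\), keeping the singular fiber in \(\partial B\) and moving the curve \(p\ell+\mu\) to the level where the handle is attached. In the boundary of the handle \(D^2\times D^2\), this curve is a \((p,\pm1)\) torus knot. It is therefore unknotted, and bounds a disk in the handle.
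\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CH}]
The regular fiber \(K\) is the \((a,pb)\) cable of the singular fiber \(K_a\) of order \(a\). Suppose \(K_a\) bounds a genus \(j\) surface in a rational homology cobordism. Joining \(a\) parallel copies by \((a-1)pb\) bands gives a surface for \(K\) of genus
\begin{equation}\label{eq:cable}
aj+\tfrac12(a-1)(pb-1).
\end{equation}
For \(j=\lfloor p/2\rfloor\) this is the number \(g_0\) in the theorem. So Proposition \ref{prop:surface} gives \(g_H(K)\le g_0\), by a surface in \(B\).

The Seifert genus \(g\) is \eqref{eq:cable} with \(j=\frac12(p-1)(b-1)\). Put \(n=g-g_0\), and write \(p=2q+1\) when \(p\) is odd. Then
\[n=\begin{cases}
\frac12\big((p-1)t-1\big)\,pa&\text{in case (i)},\\
qt\,pa&\text{in case (ii)},\\
(t-1)\,pa+(q-1)\,ab&\text{in case (iii)}.
\end{cases}\]
So \(n\in S\), and \(n>0\) because \(a\ge2\). Since \(g_0\le\alpha/2\), we have \(n\ge(\gamma+1)/2\). Proposition \ref{prop:fiber}(1) gives \(g_{\Q}(K)\ge g_0\). Finally, if \(g_{\Q}(K_a)<\lfloor p/2\rfloor\), then \eqref{eq:cable} would contradict this bound.
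\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
The lower bound is Proposition \ref{prop:fiber}(2). Since \(2g=2pqr-pq-pr-qr+1\),
\[(pqr-pq+1)-g=\tfrac12(pr+qr-pq+1)>0.\]
For \(\Sigma(p-1,p,p+1)\) with \(p\) even and tending to infinity, \(g/\alpha\to1\). Theorem \ref{thm:CH} gives \(g_H/\alpha\to1/2\).
\end{proof}

\section{Comparison of the Two Involutions}\label{sec:compare}

For a complex with a homotopy involution, let \(\underline d\) be the largest degree of a nontorsion homology class fixed by the involution. This is an invariant of local equivalence; see \cite[Lemma 2.12]{HMZ}.

Let \(K\) be the sum of three right-handed trefoils and let \(Y=S^3_{-1}(K)\). This manifold bounds the negative definite tree in which a vertex of weight \(-19\) is joined to the middles of three chains \(-2,-1,-3\). Theorem \ref{thm:invol} follows from the next two lemmas.

\begin{lemma}
The lattice complex of \(Y\), with the involution induced by \(k\mapsto-k\), has \(\underline d\le-4\).
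\end{lemma}

\begin{proof}
The surgery formula \cite[Section 7.3]{NC} presents the lattice space as the homotopy colimit of
\[\cdots\to B_1\leftarrow A_1\to B_0\leftarrow A_0\to B_{-1}\leftarrow A_{-1}\to\cdots.\]
The involution exchanges the two sides of \(A_0\), and \(A_0\) is the knot lattice space of \(K\) with height \(\min\{h_U,h_V\}\). The knot lattice space of the trefoil is equivalent to a segment with ends of heights \((0,-2)\) and \((-2,0)\), and connected sum corresponds to product \cite[Sections 7.2 and 8.3]{NC}. The vertices of the triple product have heights \((-2j,2j-6)\) for \(0\le j\le3\). So \(A_0\) has no point of height above \(-4\).

Every superlevel set above \(-4\) therefore splits into two parts exchanged by the involution. An invariant class in its \(H_0\) is a sum of an even number of components, and so is torsion. The involution preserves \(q\) in \eqref{eq:pers}, and the summands with \(q>0\) are torsion as well.
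\end{proof}

The second lemma can also be extracted from the calculations for thin knots in \cite{HM}. We give a direct proof, which shows where the discrepancy arises.

\begin{lemma}
The complex \((\CF^-(Y),\iota)\) has \(\underline d\ge-2\).
\end{lemma}

\begin{proof}
We have \(Y=-S^3_{+1}(\overline K)\). By \cite[Theorem 1.6]{HHSZ}, the complex of \(S^3_{+1}(\overline K)\) is locally equivalent to \((A_0^-(\overline K),\iota_{\overline K})\). Dualizing, the complex of \(Y\) is locally equivalent to the subcomplex
\[D=C\{i\le0\text{ or }j\le0\}\subset\CFK^\infty(K)\]
with the involution \(\iota_K\). A generator of bigrading \((r_1,r_2)\) has one monomial multiple in each degree \(r\equiv r_1\pmod2\) of \(\CFK^\infty(K)\). This multiple lies in \(D\) exactly when \(r\le\max\{r_1,r_2\}\).

The trefoil complex has generators \(x,y,e\) of bigradings \((0,-2)\), \((-2,0)\), \((-1,-1)\), with \(\partial e=Ux+Vy\). Its involution exchanges \(x\) and \(y\) and fixes \(e\). The basepoint maps are \(\Phi e=x\) and \(\Psi e=y\), and they vanish on \(x\) and \(y\). Zemke's formula \(\iota_{K_1\#K_2}\simeq(1+\Phi\otimes\Psi)(\iota_{K_1}\otimes\iota_{K_2})\) \cite{ZemSum} gives
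\[\iota_K=(1+\Phi_1\Psi_2+\Phi_1\Psi_3+\Phi_2\Psi_3)(\iota\otimes\iota\otimes\iota).\]

Write tensors as words, and omit monomials, since the degree determines them. Let \(z\) be the cycle \(xxx+\partial(eee)\) in degree \(-2\). The six words of \(\partial(eee)\) have bigrading \((-2,-4)\) or \((-4,-2)\), so \(z\in D\). It is nontorsion, because it is homologous to \(xxx\) in \(\CFK^\infty(K)\). Finally,
\begin{align*}
z+\iota_Kz&=xxx+yyy+\partial(xye+xey+exy)\\
&=xxx+yyy+xyx+yxy\\
&=\partial(xex+yey).
\end{align*}
The words \(xex\) and \(yey\) have bigradings \((-1,-5)\) and \((-5,-1)\), so in degree \(-1\) they lie in \(D\). Thus \([z]\in H_{-2}(D)\) is fixed by the involution.
\end{proof}

\end{document}
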